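\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\bph}{\bar\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ask}{\mathsf{Ask}}
\newcommand{\eqdef}{:=}
\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem*{Ass}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\sc\Large A Berry-Esseen Theorem for Fleming-Viot Particle Systems with Arbitrary Killing}\\[4mm]
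Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Central limit theorems for Fleming-Viot particle systems are known for bounded and sufficiently regular test functions, provided that the system does not explode and that particles never jump simultaneously. We remove these restrictions and obtain the optimal rate. For an arbitrary measurable killed Markov process, the central limit theorem at a fixed time holds if and only if the test function is square integrable, and a third moment gives a Berry-Esseen bound of order $N^{-1/2}$. The constant is controlled by the survival probability alone. The proof rests on the observation that tracing back the ancestry of a particle amounts to rejection sampling.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Context and notation}

Fix $T>0$, and consider a Markov process $(X_t)_{0\leq t\leq T}$ that starts from a law $\eta_0$ on a space $F$ and is sent to a cemetery $\partial\notin F$ at a random time $\tau_\partial$. Functions on $F$ are extended by $\ph(\partial)=0$. Write
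\[
p_t\eqdef\P(\tau_\partial>t),\qquad \gamma_t(\ph)\eqdef\E[\ph(X_t)],\qquad \eta_t\eqdef\gamma_t/p_t .
\]
We assume throughout that $0<p_T<1$. The following algorithm, which goes back to \cite{bhim}, estimates $p_T$ and the conditional law $\eta_T$. We state it so as to allow simultaneous killings.

\begin{Def}[Fleming-Viot particle system]\label{def:fv}
Let $N\geq2$.
\begin{itemize}
\item The particles $X^1,\dots,X^N$ start from independent $\eta_0$-distributed states and move as independent copies of $X$.
\item Whenever some particles are killed, each of them is immediately reborn at the state of a particle chosen uniformly among those not killed at that instant. These choices are independent.
\item The system \emph{fails} if all the particles are killed at once, or if infinitely many killings occur in $[0,T]$.
\end{itemize}
\end{Def}

If $k_t$ is the number of particles killed at time $t$, the estimators are
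\[
\eta^N_T\eqdef\frac1N\sum_{i=1}^N\delta_{X^i_T},\qquad p^N_T\eqdef\prod_{t\leq T}\Big(1-\frac{k_t}N\Big),\qquad \gamma^N_T\eqdef p^N_T\,\eta^N_T,
\]
and all three are set to $0$ in case of failure. When killings occur one at a time, these are the usual system and estimators. The same treatment of ties is used in multilevel splitting \cite{bgglr}.\medskip

Villemonais \cite{v14} proved that the estimators are consistent. C\'erou, Delyon, Guyader and Rousset \cite{soft} proved a central limit theorem (CLT) when the killing has a bounded intensity and the test function satisfies a carr\'e du champ condition. They later extended it to hard killing \cite{hard}, and this is the most general CLT that we know for this system. It makes three requirements:
\begin{enumerate}[(i)]
\item the system almost surely does not explode;
\item jump times have no atoms, or at least the killings and the relevant jumps of distinct particles never coincide;
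\item the test function is a uniform limit of bounded functions that are regular under the semi-group.
\end{enumerate}
Neither paper gives a rate of convergence.

\paragraph{Main assumptions}

We only ask that $X$ be a measurable Markov process, see Assumption~(M) below. No topology is placed on $F$, and the dynamics may depend on time.

\paragraph{Result}

We prove that $\sqrt N(\gamma^N_T(\ph)-\gamma_T(\ph))$ is asymptotically Gaussian exactly when $\eta_T(\ph^2)<\infty$. With an explicit variance $\sigma^2_T(\ph)$ and the standard normal distribution function $\Phi$, we also show that
\[
\sup_{x\in\R}\Big|\P\Big(\sqrt N\,\frac{\gamma^N_T(\ph)-\gamma_T(\ph)}{\sigma_T(\ph)}\leq x\Big)-\Phi(x)\Big|
\leq \frac{C(p_T)}{\sqrt N}\,\frac{\eta_T(|\ph|^3)}{\eta_T(\ph^2)^{3/2}} .
\]
The order $N^{-1/2}$ cannot be improved. If $t\mapsto p_t$ is continuous, then $C(p_T)$ is polynomial in $1/p_T$ and $1/(1-p_T)$, and $\sigma_T^2(\ph)$ is the variance found in \cite{soft,hard}.\medskip

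The closest rate known to us is that of Del Moral and Tindel \cite{dmt}. It concerns discrete time models with a fixed number of steps, bounded test functions, and potentials bounded away from $0$ and $\infty$. Other work addresses different questions: synchronized branchings \cite{sync}, stationary fluctuations on finite spaces \cite{lpr}, and time-uniform concentration or bias \cite{jr,ccjs}.\medskip

The proofs in \cite{soft,hard} use stochastic calculus. We work instead with the set of particles on which a given particle depends. This idea is used by Graham and M\'el\'eard \cite{gm} for Boltzmann models, and by Ferrari and Mari\'c \cite{fm} for Fleming-Viot systems with bounded rates. The point that seems to be new is Lemma~\ref{lem:stage}: exploring this set amounts to simulating copies of $X$ until one of them survives, whatever the killing mechanism. We combine it with Tikhomirov's differential equation for characteristic functions \cite{tik}, and with local resampling as in Stein's method \cite{cha,cr}. The martingale of Section~\ref{sec:var} is a linearized, discrete relative of the one in \cite{v14,soft}.

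\paragraph{Examples}

Requirement (i) is a real restriction. Bieniek, Burdzy and Pal \cite{bbp} give diffusions for which the system explodes for every $N$. For each $N\geq3$, Lin and Lu \cite{ll} construct a bounded domain of $\R^3$ in which the Brownian system explodes with positive probability. Our result covers these processes, and in particular Brownian motion killed on leaving any open set.

Requirement (ii) excludes the TCP process that \cite{soft} presents as a counter-example. This process grows at unit speed between Poisson jump times and is killed at a fixed level, so a particle and its copy can die together. It also excludes Markov chains killed at integer times. Both are covered here.

\section{Main result}

\subsection{Notation and assumptions}

The space $F$ is an arbitrary measurable space, and $\tau_\partial=\infty$ means survival up to time $T$.

\begin{Ass}[M]
For all $s\in[0,T]$ and $x\in F$, a trajectory $(X_t)_{s\leq t\leq T}$ with $X_s=x$ is produced from a uniform random variable $U$, called its seed. The killing time $\tau_\partial\in(s,T]\cup\{\infty\}$ is measurable in $(s,x,U)$, the state $X_t$ is measurable in $(s,x,U,t)$, and $X_t=\partial$ if and only if $t\geq\tau_\partial$. These trajectories have the Markov property at deterministic times, with transition operators $Q_{s,t}\ph(x)\eqdef\E_{s,x}[\ph(X_t)]$.
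\end{Ass}

This is essentially the notion of constructible process in \cite[Section 4.1]{soft}, and it includes the c\`adl\`ag processes considered in \cite{soft,hard}. It is in force in all that follows. We define three measures on $(0,T]$ and a weight by
\[
\pi(dt)\eqdef-dp_t,\quad \Lambda(dt)\eqdef\frac{\pi(dt)}{p_{t^-}},\quad A(dt)\eqdef\frac{\pi(dt)}{p_t},\quad a_t\eqdef\frac{p_{t^-}}{p_t}=1+A(\{t\}).
\]
Time integrals are over $(0,T]$ unless otherwise indicated. The total masses $\Lambda_T$ and $A_T$ satisfy
\[
\Lambda_T\leq A_T,\qquad 1-p_T\leq\ln(1/p_T)\leq A_T\leq(1-p_T)/p_T .
\]
Put $K\eqdef e^{A_T}/(1-p_T)\geq4$. Denoting by $\V_\mu$ the variance under $\mu$, we set
\begin{equation}\label{eq:var}
\sigma_T^2(\ph)\eqdef p_T^2\V_{\eta_T}(\ph)+p_T^2A_T\,\eta_T(\ph)^2+\int\V_{\eta_t}(Q_{t,T}\ph)\,p_t\Big(1+\frac{p_t}{p_{t^-}}\Big)\pi(dt).
\end{equation}
Finally, if $0<\eta_T(\ph^2)<\infty$, let $\hat\ph\eqdef\ph/\eta_T(\ph^2)^{1/2}$ and
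\[
\eps_N(\ph)\eqdef\eta_T\Big(\hat\ph^2\min\big(1,|\hat\ph|/\sqrt N\big)\Big).
\]

\subsection{Main result}

\begin{The}\label{th:main}
There is a universal constant $\kappa$ such that, for every $N\geq2$ and every measurable $\ph$ with $0<\eta_T(\ph^2)<\infty$,
\[
\sup_{x\in\R}\Big|\P\Big(\sqrt N\big(\gamma^N_T(\ph)-\gamma_T(\ph)\big)\leq x\,\sigma_T(\ph)\Big)-\Phi(x)\Big|\leq K^\kappa\eps_N(\ph).
\]
If $\eta_T(\ph)=0$, the same bound holds with $p_T\eta^N_T(\ph)$ in place of $\gamma^N_T(\ph)-\gamma_T(\ph)$.
\end{The}

The error $\eps_N$ is the one that appears for independent variables in the bounds of Katz and Petrov, see \cite[Chapter 5]{pet}. It tends to $0$ by dominated convergence, and it is at most $\eta_T(|\hat\ph|^{2+\delta})N^{-\delta/2}$ for $0<\delta\leq1$. This gives the following.

\begin{Cor}
If $\eta_T(\ph^2)<\infty$ and $\V_{\eta_T}(\ph)>0$, then
\begin{align*}
\sqrt N\big(\gamma^N_T(\ph)-\gamma_T(\ph)\big)&\xrightarrow[N\to\infty]{\mathcal D}\mathcal N\big(0,\sigma_T^2(\ph)\big),\\
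\sqrt N\big(\eta^N_T(\ph)-\eta_T(\ph)\big)&\xrightarrow[N\to\infty]{\mathcal D}\mathcal N\big(0,\sigma_T^2(\ph-\eta_T(\ph))/p_T^2\big).
\end{align*}
The Kolmogorov distance to the limit is $O(N^{-\delta/2})$ if $\eta_T(|\ph|^{2+\delta})<\infty$, where $0<\delta\leq1$. For $\sqrt N(p^N_T-p_T)$, the distance to $\mathcal N(0,\sigma_T^2(\un_F))$ is at most $K^\kappa/\sqrt N$.
\end{Cor}

Both the second moment condition and the rate are sharp.

\begin{The}\label{th:sharp}
\begin{enumerate}[(i)]
\item Let $\ph:F\to\R$ be measurable with $\eta_T(\ph^2)=\infty$. Then, for every $y>0$, $\sup_b\P(\sqrt N|\gamma^N_T(\ph)-b|\leq y)\to0$. The same is true of $\eta^N_T(\ph)$.
\item Suppose that $\tau_\partial$ has no atom in $(s,T]$, from any starting point $(s,x)$. Then for $\ph=\un_F$, the supremum in Theorem~\ref{th:main} is at least $c/\sqrt N$ for some $c>0$ and all large $N$.
\end{enumerate}
\end{The}

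The reason why non-explosion need not be assumed is the next bound.

\begin{Pro}\label{pro:fail}
The system fails with probability at most $Ne^{-Np_T/4}$.
\end{Pro}

\subsection{Some comments on the asymptotic variance}

If $t\mapsto p_t$ is continuous, then $A_T=-\ln p_T$ and the integral in \eqref{eq:var} equals $-2\int\V_{\eta_t}(Q_{t,T}\ph)p_t\,dp_t$. We recover the formula of \cite{soft,hard}, even though ties may still occur. At the other extreme, if killing only happens at time $T$, then $Np^N_T$ is binomial and \eqref{eq:var} gives $\sigma_T^2(\un_F)=p_T(1-p_T)$.

Since $\gamma_t(Q_{t,T}\ph)=\gamma_T(\ph)$, expanding the variances in \eqref{eq:var} gives
\begin{equation}\label{eq:var2}
\sigma_T^2(\ph)=p_T\gamma_T(\ph^2)-(1+\Lambda_T)\gamma_T(\ph)^2+\int(p_t+p_{t^-})\,\gamma_t\big((Q_{t,T}\ph)^2\big)\Lambda(dt).
\end{equation}
From \eqref{eq:var}, \eqref{eq:var2} and Jensen's inequality,
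\begin{equation}\label{eq:varbounds}
p_T^2(1-p_T)\,\eta_T(\ph^2)\leq\sigma_T^2(\ph)\leq(1+2A_T)\,\eta_T(\ph^2).
\end{equation}

\subsection{Some comments on the constant}

The number $K$ is always at most $e^{1/p_T}/(1-p_T)$, and it equals $1/(p_T(1-p_T))$ when $t\mapsto p_t$ is continuous. The binomial example shows that the constant in Theorem~\ref{th:main} must blow up as $p_T$ tends to $0$ or $1$. We do not claim that our dependence on $p_T$ is optimal. In particular, the bound is not uniform in $T$.

\section{Proof}

We first show that each particle depends on a small cluster of other particles. We then replace the estimator by a sum $S$ of local terms, compute the variance of $S$, and approximate its characteristic function. The proofs of three combinatorial lemmas are postponed to Section~\ref{sec:tech}.

\subsection{Background and conventions}

We write $p\eqdef p_T$. The letters $C$ and $c$, and the constants in $O(\cdot)$, denote positive numbers such that $C$ and $1/c$ are bounded by a power of $K$. This power depends only on the integer parameters of the statement at hand. Note that $1/p$, $1/(1-p)$ and $e^{A_T}$ are at most $K$. Since $\eta_T(\hat\ph^2\un_{|\hat\ph|\geq1/2})\geq3/4$, we have
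\begin{equation}\label{eq:epslow}
\eps_N(\ph)\geq3/(8\sqrt N),
\end{equation}
so we may assume $N\geq C$ in the proof of Theorem~\ref{th:main}. A quantity is \emph{negligible} if it is $O(N^{-k})$ for every fixed $k$.

We use two inequalities of Esseen, see \cite{ess} and \cite[Chapters 2 and 5]{pet}. In both, $C_0$ is universal. If $Z$ is centered with variance $v>0$, then for all $\Theta>0$,
\begin{equation}\label{eq:smooth}
\sup_x|\P(Z\leq x\sqrt v)-\Phi(x)|\leq C_0\int_0^\Theta\big|\E e^{\ii\theta Z}-e^{-v\theta^2/2}\big|\frac{d\theta}\theta+\frac{C_0}{\Theta\sqrt v}.
\end{equation}
If $Z_1,Z_2,\dots$ are i.i.d., then for all $y>0$,
\begin{equation}\label{eq:conc}
\sup_x\P(|Z_1+\dots+Z_\ell-x|\leq y)\leq\frac{C_0\,y}{\sqrt{\ell\,\E[\min(|Z_1-Z_2|,y)^2]}} .
\end{equation}

\subsection{Well-posedness and exploration}

We construct the system from a \emph{configuration} $\xi=(\xi_1,\dots,\xi_N)$ of i.i.d.\ inputs. The input $\xi_i$ of the label $i$ consists of $X^i_0$, a sequence of seeds, and a sequence of \emph{pointers} uniform on $\{1,\dots,N\}$, all independent.

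The trajectory of $i$ is a succession of \emph{segments}. Each one is produced from its birth time, its birth state and the next seed of $i$, and runs until it is killed or reaches time $T$. When $i$ is killed at time $t$, it reads its next pointers one by one until it finds a label that is not killed at $t$, and it is reborn at the state of that label. Each reading is a \emph{draw} made by $i$ at time $t$. This realizes Definition~\ref{def:fv}. The \emph{history} of $i$ consists of its segments and of the point measures $B_i$ of its killing times and $D_i$ of the times of its draws.\medskip

A history can be computed without running the whole system. For $t\in(0,T]\cup\{\infty\}$, define a recursive procedure $\Ask(j,t)$, which keeps in memory all that it generates.
\begin{enumerate}
\item If $j$ has not been touched yet, touch it and generate its first segment.
\item While the last generated segment of $j$ has a killing time $s<t$, do the following. Draw the next pointer $J$ of $j$ and call $\Ask(J,s)$, repeating until the answer is a state $x$. Then generate the next segment of $j$ from $(s,x)$.
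\item If $t=\infty$, answer $X^j_T$. Otherwise answer ``killed'' if a segment of $j$ is killed at time $t$, and $X^j_t$ if not.
\end{enumerate}
The \emph{exploration} of the root $i$ is the call $\Ask(i,\infty)$ with an empty memory. The choice of the root counts as its first draw. In a \emph{joint exploration}, independent uniform roots $I_1,\dots,I_r$ are drawn and explored in turn, with a common memory. It reads exactly the seeds and pointers that the separate explorations read.

When a draw is made, the labels waiting to be reborn form a stack $j_1,\dots,j_d$, with killing times $t_1>\dots>t_d$. Here $j_1$ is the root, and $j_d$ is the label that draws ($d=0$ for the choice of a root). A call on a waiting label is answered at once, since its time argument is at most $t_d$.

A draw is \emph{fresh} if it lands on an untouched label, and is a \emph{collision} otherwise. A \emph{stage} is the work done from one draw up to the next. It is \emph{successful} if it completes the exploration of the current root.

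After a fresh draw, glue together the first segment of the new label on $[0,t_d]$, the next segment of $j_d$ on $[t_d,t_{d-1}]$, and so on up to the next segment of $j_1$ on $[t_1,T]$. Stop as soon as the glued path is killed. We call this path the \emph{lineage} of the stage.

\begin{Lem}\label{lem:stage}
Given the past of the exploration and that the draw is fresh, the lineage is a copy of $X$ started from $\eta_0$. If it survives, the stage is successful and the final state of the lineage is that of the root. If it is killed at time $\zeta\leq T$, the stage ends with a draw at time $\zeta$.
\end{Lem}

\begin{proof}
The gluing times are known before the draw, and the initial state and seeds that are used have not been read. The first claim is therefore the Markov property at deterministic times.

Now follow the current piece. If it is alive at the next gluing time, its state is passed to the label waiting at that time. If it is killed earlier, its own label must draw. If it is killed exactly at that time, the waiting label is answered ``killed'' and draws again. Hence the stage goes on precisely as long as the lineage lives.
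\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:fail}]
By induction, the segments generated by $\Ask$ agree with those of the system up to its failure. If the system fails, the exploration of some label therefore does not terminate. While at most $N/2$ labels have been touched, each stage is successful with conditional probability at least $p/2$. So a given exploration fails to terminate with probability at most $(1-p/2)^{N/2}\leq e^{-Np/4}$.
\end{proof}

The \emph{limit law} $\P^\circ$ is the law of an exploration in which every draw is fresh. Under $\P^\circ$, independent copies of $X$, with killing times $\zeta_1,\zeta_2,\dots$, are simulated until one survives. We drop the label of the root from the notation of its history.

\begin{Lem}\label{lem:limit}
Under $\P^\circ$, the following hold.
\begin{enumerate}[(i)]
\item The number of draws is geometric with parameter $p$. The final state of the root is independent of it and has law $\eta_T$.
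\item $\E^\circ B=\Lambda$ and $\E^\circ D=A$.
\item Given that the root is not killed at a fixed time $t$, its state at $t$ has law $\eta_t$.
\item Given that a segment of the root is born at time $t$, it is distributed as $(X_s)_{s\geq t}$ given $\tau_\partial>t$.
\end{enumerate}
\end{Lem}

\begin{proof}
Point (i) is rejection sampling. The root is killed at $\zeta_l\leq T$ when $\zeta_l$ exceeds all the previous killing times, and it draws at $\zeta_l\leq T$ when $\zeta_l$ is at least as large as all of them. Thus
\[
\E^\circ B(dt)=\sum_{l\geq0}(1-p_{t^-})^l\pi(dt),\qquad \E^\circ D(dt)=\sum_{l\geq0}(1-p_t)^l\pi(dt),
\]
which is (ii). The root is not killed at $t$ exactly when the first lineage with $\zeta_l\geq t$ has $\zeta_l>t$, and it then follows this lineage at time $t$. This gives (iii). The segment born at $t$ is the part after $t$ of the next lineage that outlives $t$, whence (iv).
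\end{proof}

\subsection{Collision estimates}

From now on every exploration, joint or not, is \emph{interrupted} if it needs more than $m\eqdef\lceil N^{1/4}\rceil$ draws. A function of some histories is set to $0$ if the exploration of one of the labels concerned is interrupted. The \emph{cluster} $\calC_i$ is the set of labels touched by the exploration of $i$. In a joint exploration, $n$ is the number of draws, $w$ is the number of collisions, and $L=n-w$ is the number of labels touched.

\begin{Lem}\label{lem:coll}
Suppose that some roots have been jointly explored with $n_0\geq0$ draws. Explore $r$ more roots, and let $w'$ be the number of further collisions. Let $k,j\geq0$ be integers, and let $f\geq0$ be bounded and measurable.
\begin{enumerate}[(i)]
\item $\E[n^k\un_{w'\geq j}\,|\,\mathrm{past}]\leq C(1+n_0)^{k+j}N^{-j}$. Moreover, a joint exploration of a fixed number of roots is interrupted with negligible probability. This remains true if the roots are distributed among independent configurations, a collision being then a draw on a label touched in any of them.
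\item If $r=1$ and $j\leq2$, the new root $I$ satisfies
\[
\E[f(X^I_T)n^k\un_{w'\geq j}\,|\,\mathrm{past}]\leq C(1+n_0)^{k+3}\big(N^{-j}\eta_T(f)+N^{-\max(j,1)}\|f\|_\infty\big).
\]
\item If $n_0=0$, the last term in (ii) can be replaced by $N^{-2}\|f\|_\infty$.
\end{enumerate}
\end{Lem}

The variables that we integrate below are bounded by powers of $N$, so interruptions only produce negligible errors. We will not always mention them.

Call \emph{shape} the transcript of a completed joint exploration, with the labels renamed in order of appearance. When $l$ labels have been touched, a draw is fresh with probability $1-l/N$, and it hits each touched label with probability $1/N$. Hence, on $\{n\leq m\}$, the law of the shape is
\begin{equation}\label{eq:shape}
\sum_{w\geq0}N^{-w}\lambda_N(L)\,\mu_w,\qquad \lambda_N(L)\eqdef\prod_{l<L}(1-l/N).
\end{equation}
Here $\mu_w$ is the measure on shapes with $w$ collisions that gives weight $1$ to each of these alternatives. It does not depend on $N$, and $\mu_0$ is the law of $r$ independent limit explorations. Letting $N\to\infty$ in Lemma~\ref{lem:coll}(i) gives $\mu_w(n^k)\leq C$.

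\begin{Lem}\label{lem:deg}
Let $\Psi$ be a function of the histories of $I_1,\dots,I_r$, with $|\Psi|\leq Cn^k$. Then $\E\Psi=\mu_0(\Psi)+O(1/N)$. If $r$ is even and $\Psi$ has mean zero under $\P^\circ$ in each argument, the others being fixed, then $\E\Psi=O(N^{-r/2})$.
\end{Lem}

A configuration is \emph{bad} if the exploration of some label is interrupted, or if the system makes more than $(A_T+1)N$ draws. Apply Lemma~\ref{lem:deg} to $\Psi=\prod_{s=1}^{10}(D_{I_s}((0,T])-A_T)$. By Markov's inequality,
\begin{equation}\label{eq:bad}
\P(\xi\text{ is bad})\leq CN^{-5}.
\end{equation}

\subsection{The linear statistic and its variance}\label{sec:var}

Write $\bph\eqdef\eta_T(\ph)$, and define
\[
Y_i\eqdef\ph(X^i_T)-\bph-\bph\Big(\int a\,dB_i-A_T\Big),\qquad S\eqdef\sum_{i=1}^NY_i .
\]
By Lemma~\ref{lem:limit}, $\E^\circ Y=0$. We first identify the limiting variance of $S$.

\begin{Lem}\label{lem:ident}
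For a fixed bounded $\ph$, we have $\E[S^2]/N\to\sigma_T^2(\ph)/p^2$.
\end{Lem}

\begin{proof}
Let $u_t\eqdef Q_{t,T}\ph$ and $g_t\eqdef p_tu_t/p-\bph$, so that $\eta_t(g_t)=0$. For a segment $\omega$ born at time $t$, and equal to $\partial$ from its killing time on, put
\[
h_t(\omega)\eqdef\ph(\omega_T)-\bph+\frac1p\int_{(t,T]}u_s(\omega_s)\,\pi(ds).
\]
The Markov property gives $\E_{t,x}[h_t]=g_t(x)$. Let $G_i(t)\eqdef g_t(X^i_t)$ if $i$ is not killed at $t$, and $G_i(t)\eqdef0$ otherwise. Let $\bar G\eqdef N^{-1}\sum_iG_i$. Using $p_sA(ds)=\pi(ds)$ and $a_s=1+A(\{s\})$, we find
\begin{equation}\label{eq:sumh}
\sum_{\text{segments of }i}h=Y_i+\int G_i\,dA .
\end{equation}

List the draws of the system in chronological order, breaking ties by label, and stop after $Nm$ draws. To a draw at time $t$, associate the increment $h_t(\omega)-\bar G(t)$ if it produces a new segment $\omega$, and $-\bar G(t)$ if it is rejected. Condition on the inputs used before this draw. They determine $\bar G(t)$, while the pointer is uniform and the new seed is independent. So the increment is conditionally centered.

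Let $M$ be the sum of these martingale increments and of the centered variables $h_0$ of the $N$ initial segments. If no exploration is interrupted, \eqref{eq:sumh} gives
\[
S=M+R,\qquad R\eqdef\frac1N\sum_{i,j}\int G_j\,d(D_i-A).
\]
By Lemma~\ref{lem:limit}(ii) and (iii), the integral in $R$ is centered under $\P^\circ$ in each of the two histories. Lemma~\ref{lem:deg} with $r=4$ shows that $\E[R^2]=O(1)$. By orthogonality of the increments,
\[
\frac{\E[M^2]}N=\E\Big[\sum_{\text{segments of }I_1}h^2\Big]-\E\Big[\int G_{I_2}G_{I_3}\,dD_{I_1}\Big]+o(1).
\]
By Lemmas~\ref{lem:deg} and~\ref{lem:limit}, the second expectation tends to $0$, and the first tends to
\begin{equation}\label{eq:limvar}
\int_{[0,T]}\E[h_t(X)^2\,|\,\tau_\partial>t]\,(\delta_0+\Lambda)(dt).
\end{equation}

It remains to compute this integral. Put $b_s\eqdef\gamma_s(u_s^2)$. The Markov property gives $\E[u_s(X_s)u_{s'}(X_{s'})]=b_{s\wedge s'}$, and therefore
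\[
p^2\,\E[h_t(X)^2\,|\,\tau_\partial>t]=\frac1{p_t}\Big(p^2b_T+\int_{(t,T]}b_s(p_s+p_{s^-})\,\pi(ds)\Big)-\gamma_T(\ph)^2 .
\]
Since $\Lambda(dt)/p_t=d(1/p_t)$, the measure $(\delta_0+\Lambda)(dt)/p_t$ gives mass $1/p_{s^-}$ to $[0,s)$ and mass $1/p$ to $[0,T]$. By Fubini's theorem, $p^2$ times \eqref{eq:limvar} is the right-hand side of \eqref{eq:var2}.
\end{proof}

Until the truncation step in Section~\ref{sec:end}, we assume that
\begin{equation}\label{eq:H}
\eta_T(\ph^2)\leq1,\qquad\|\ph-\bph\|_\infty\leq2\sqrt N,
\end{equation}
and we put $\rho\eqdef1+\eta_T(|\ph|^3)$. For a root $I$ we have $|Y_I|\leq|\ph(X^I_T)-\bph|+Cn\leq C\sqrt N$. Lemma~\ref{lem:coll}(iii) then gives, for the exploration of a single root,
\begin{equation}\label{eq:third}
\E[|Y_I|^3n^k]\leq C\rho .
\end{equation}

\begin{Lem}\label{lem:moments}
Under \eqref{eq:H}, $\E S=O(1)$ and $\E[S^2]/N=\sigma_T^2(\ph)/p^2+O(N^{-1/2})$.
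\end{Lem}

\begin{proof}
Explore $I_1$, with $n_1$ draws and $w_1$ collisions, and then $I_2$, with $w_2$ further collisions. For $j=0,1,2$ respectively, Lemma~\ref{lem:coll} gives
\begin{align*}
\E[|Y_{I_1}|n_1^k\un_{w_1\geq j}]&\leq C\times\big(1,\ N^{-1},\ N^{-3/2}\big),\\
\E[|Y_{I_2}|n^k\un_{w_2\geq j}\,|\,\mathrm{past}]&\leq Cn_1^{k+4}\times\big(1,\ N^{-1/2},\ N^{-3/2}\big).
\end{align*}
The first line and \eqref{eq:shape} yield $\E Y_{I_1}=\E^\circ Y+O(1/N)$, so that $\E S=O(1)$.

Next let $\Psi\eqdef Y_{I_1}Y_{I_2}$, so that $\E[S^2]=N^2\E\Psi$. Multiplying the two lines,
\[
\E[|\Psi|\un_{w\geq2}]\leq CN^{-3/2},\qquad\E[|\Psi|n^2\un_{w\geq1}]\leq CN^{-1/2}.
\]
Since $\lambda_N(L)\geq1/2$ for $L\leq m$, the second bound and \eqref{eq:shape} give $\mu_1(|\Psi|n^2\un_{n\leq m})\leq C\sqrt N$. The set $\{n>m\}$ contributes negligibly to integrals against $\mu_0$ and $\mu_1$, because $|\Psi|\leq CNn^2$ and $\mu_w(n^k)\leq C$ for all $k$. Moreover, $\mu_0(\Psi)=0$ and $\mu_0(|\Psi|n^4)\leq C$.

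Inserting $\lambda_N(L)=1-\binom L2/N+O(L^4/N^2)$ in \eqref{eq:shape}, we obtain
\[
\E[S^2]/N=\mu_1(\Psi)-\mu_0\big(\Psi\tbinom L2\big)+O(N^{-1/2}).
\]
The main term does not depend on $N$, and the same $\ph$ satisfies \eqref{eq:H} for every larger number of particles. By Lemma~\ref{lem:ident}, the main term equals $\sigma_T^2(\ph)/p^2$.
\end{proof}

\subsection{Free pairs}

To reach the Kolmogorov distance, we need a sum of independent variables inside $S$. It will come from pairs of particles that interact with no others.

Let $(i,j)$ be two distinct labels such that the first pointer of $i$ is $j$. The \emph{data} of the pair are the two initial states, the first seed of $j$ and the first two seeds of $i$. The pair is \emph{closed} if the first segment of $j$ survives, and either the first segment of $i$ survives or its second segment, started from the state of $j$, does. The histories of a closed pair are functions of its data.

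A pair is closed with probability at least $p^2$. Let $\nu$ be the law of the data given that the pair is closed. This law does not depend on $N$.

\begin{Lem}\label{lem:pairs}
Let $V$ be a set of at most $5m$ labels. Consider two configurations that have arbitrary fixed inputs on $V$ and share the same i.i.d.\ inputs outside $V$. There are a $\sigma$-field $\calG$ and a $\calG$-measurable family of disjoint closed pairs outside $V$, called \emph{free}, such that:
\begin{enumerate}[(i)]
\item given $\calG$, the data of the free pairs are i.i.d.\ with law $\nu$;
\item in both configurations, the explorations of the labels that are not in a free pair are $\calG$-measurable;
\item there are at least $cN$ free pairs, except with probability at most $Ce^{-cN}+\P(\text{one of the two configurations is bad})$.
\end{enumerate}
\end{Lem}

A free pair $(i,j)$ contributes $\Gamma+2\bph A_T$ to $S$, where
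\[
\Gamma\eqdef(\ph(X^i_T)-\bph)+(\ph(X^j_T)-\bph)-\bph\int a\,dB_i .
\]

\begin{Lem}\label{lem:gamma}
Assume \eqref{eq:H} and $\eta_T(\ph^2)\geq1/2$. Let $\Gamma_1,\Gamma_2,\dots$ be independent copies of $\Gamma$ under $\nu$. Then
\begin{gather}
|\E e^{\ii\theta\Gamma_1}|\leq e^{-c\theta^2}\quad\text{for }|\theta|\leq c/\rho,\label{eq:damp}\\
\sup_x\P(|\Gamma_1+\dots+\Gamma_\ell-x|\leq y)\leq C(y+\rho)/\sqrt\ell\quad\text{for }y\geq0.\label{eq:anti}
\end{gather}
\end{Lem}

\begin{proof}
Before conditioning on closure, the Markov property gives
\[
\E[f(X^j_T);\text{closed}]\leq\gamma_T(f),\qquad \E[f(X^i_T);\text{closed}]\leq2\gamma_T(f)
\]
for $f\geq0$. So under $\nu$ both final states have laws bounded by $C\eta_T$, and $\E|\Gamma_1|^3\leq C\rho$.

With $\nu$-probability at least $p^2$, the particle $i$ is not killed. Given this, $\Gamma$ has mean $0$ and variance $2\V_{\eta_T}(\ph)$. Hence $\V(\Gamma_1)\geq p^2(2\V_{\eta_T}(\ph)+(\E\Gamma_1)^2)$, and so
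\[
\V_{\eta_T}(\ph)+\E[\Gamma_1^2]\leq C\,\V(\Gamma_1).
\]
The $\nu$-probability that $i$ is killed is at least $\int\gamma_t((Q_{t,T}\un_F)^2)\pi(dt)\geq p^2(1-p)$. On this event $\int a\,dB_i\geq1$, which gives $\bph^2\leq C(\E[\Gamma_1^2]+\V_{\eta_T}(\ph))$. Altogether $\V(\Gamma_1)\geq c\,\eta_T(\ph^2)\geq c/2$.

Now \eqref{eq:damp} follows from $\cos x\leq1-x^2/2+|x|^3/6$, applied to $x=\theta(\Gamma_1-\Gamma_2)$. Since $\min(|x|,y)^2\geq x^2-|x|^3/y$, inequality \eqref{eq:conc} gives \eqref{eq:anti} for $y\geq C\rho$, and then for all $y$ by monotonicity.
\end{proof}

\subsection{Normal approximation of the linear statistic}

\begin{Lem}\label{lem:triple}
Run three explorations from independent uniform roots, any two of them being in the same configuration or in independent ones. Let $E$ be the event that the intersection graph of the three clusters is connected. If $Y$ is attached to any one of the three roots, then $\E[|Y|^3\un_E]\leq C\rho N^{-2}$.
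\end{Lem}

\begin{proof}
Explore first the root attached to $Y$, with $n_1$ draws, and then the other two. Consider the graph whose vertices are the touched labels and whose edges are the pointers read. It is connected after the first exploration. If $w'$ further collisions occur, it ends with at least $3-w'$ components. On $E$ it ends connected, so $w'\geq2$. By Lemma~\ref{lem:coll}(i), this has conditional probability at most $Cn_1^2N^{-2}$. We conclude with \eqref{eq:third}.
\end{proof}

\begin{Pro}\label{pro:S}
Assume \eqref{eq:H} and $\eta_T(\ph^2)\geq1/2$. Then
\[
\sup_x\big|\P\big(pS\leq x\sqrt N\sigma_T(\ph)\big)-\Phi(x)\big|\leq C\rho/\sqrt N .
\]
\end{Pro}

\begin{proof}
\emph{Step 1: resampling.} Let $V$ be a union of clusters. For each set $v$, the event $\{V=v\}$ depends only on the inputs with labels in $v$. So replacing the inputs on $V$ by independent copies gives a configuration that has the law of $\xi$, and is independent of $V$ and of the old inputs on $V$. An exploration runs identically in the two configurations until it touches $V$. Therefore $Y_i$ can change only if $\calC_i$ meets $V$, and this event is the same in both configurations.

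Let $I,I',I''$ be independent uniform labels, and $\xi^{(0)}\eqdef\xi$. A superscript $(a)$ refers to the configuration $\xi^{(a)}$. Define
\begin{itemize}
\item $\xi^{(1)}$ by resampling $\xi$ on $\calC_I$;
\item $\xi^{(2)}$ by resampling $\xi$ on $\calC_I\cup\calC_{I'}$;
\item $\xi^{(3)}$ by resampling $\xi^{(1)}$ on $\calC^{(1)}_{I'}$.
\end{itemize}
Let $\chi(\theta)\eqdef\E e^{\ii\theta S}$ and $E'\eqdef\{\calC_{I'}\cap\calC_I\neq\emptyset\}=\{\calC^{(1)}_{I'}\cap\calC_I\neq\emptyset\}$. Since $S^{(1)}$ is independent of $Y_I$,
\begin{align}
\chi'(\theta)-\ii\,\E[S]\,\chi(\theta)&=\ii N\,\E\big[Y_I(e^{\ii\theta S}-e^{\ii\theta S^{(1)}})\big]\nonumber\\
&=-\theta N^2\,\E\big[Y_I(Y_{I'}-Y^{(1)}_{I'})\un_{E'}\,e^{\ii\theta S^*}\big],\label{eq:ode0}
\end{align}
where $S^*\eqdef uS+(1-u)S^{(1)}$ and $u$ is an independent uniform variable on $[0,1]$.

In the term containing $Y_{I'}$, replace $S^*$ by $S$ and then by $S^{(2)}$, which is independent of $Y_IY_{I'}\un_{E'}$. In the term containing $Y^{(1)}_{I'}$, replace $S^*$ by $S^{(1)}$ and then by $S^{(3)}$, which is independent of $Y_IY^{(1)}_{I'}\un_{E'}$. After these replacements, the expectation in \eqref{eq:ode0} becomes
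\[
\E[Y_I(Y_{I'}-Y^{(1)}_{I'})]\,\chi(\theta)=N^{-2}\,\V(S)\,\chi(\theta).
\]
By Taylor's formula, each of the four replacements costs at most $|\theta|N\,|\E[\Delta e^{\ii\theta S^{**}}]|$. Here $S^{**}$ is a convex combination of $S^{(a)}$ and $S^{(b)}$ with independent random coefficients, and
\[
\Delta\eqdef\beta\,Y_I\,Y^{(d)}_{I'}\big(Y^{(a)}_{I''}-Y^{(b)}_{I''}\big)\un_{E'},\qquad\beta\in\{1,u,1-u\}.
\]
The triple $(d,a,b)$ is one of $(0,0,1)$, $(0,0,2)$, $(1,0,1)$, $(1,1,3)$.\medskip

\emph{Step 2: size of $\Delta$.} We claim that $\E|\Delta|\leq C\rho N^{-2}$. If $\Delta\neq0$, then $E'$ holds and the cluster of $I''$ meets the set on which $\xi^{(a)}$ and $\xi^{(b)}$ differ. Bound each product of three variables by the sum of their cubes. For each cube, express the event just described in the configurations indicated below.
\[
\begin{array}{c|c|c}
(a,b)&\text{variable that is cubed}&\text{configurations of }I,I',I''\\\hline
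(0,1)\text{ or }(0,2)&Y_I,\ Y_{I'},\ Y_{I''}&0,0,0\\
(0,1)&Y^{(1)}_{I'},\ Y^{(1)}_{I''}&0,1,1\\
(0,2)&Y^{(2)}_{I''}&0,0,2\\
(1,3)&Y_I,\ Y^{(1)}_{I'},\ Y^{(1)}_{I''}&0,1,1\\
(1,3)&Y^{(3)}_{I''}&0,1,3
\end{array}
\]
In each row the three clusters have a connected intersection graph. By Step 1, the three explorations have the same joint law as if distinct configurations were independent. Lemma~\ref{lem:triple} proves the claim.\medskip

\emph{Step 3: damping.} Let $V\eqdef\calC_I\cup\calC_{I'}\cup\calC^{(1)}_{I'}\cup\calC^{(a)}_{I''}\cup\calC^{(b)}_{I''}$, which has at most $5m$ elements. Condition on the three roots, the random coefficients, the set $V$, and the restrictions to $V$ of $\xi$ and of the copies used for resampling. This determines $\Delta$. As in Step 1, the inputs outside $V$ remain i.i.d., and they are common to $\xi^{(a)}$ and $\xi^{(b)}$.

We can therefore apply Lemma~\ref{lem:pairs}. Each free pair contributes $\Gamma+2\bph A_T$ to $S^{**}$, and the rest of $S^{**}$ is $\calG$-measurable. Use \eqref{eq:damp}, then average over the conditioning using \eqref{eq:bad} and $|\Delta|\leq CN^{3/2}$. For $|\theta|\leq c/\rho$ this gives
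\[
|\E[\Delta e^{\ii\theta S^{**}}]|\leq\E|\Delta|\,e^{-cN\theta^2}+CN^{-7/2}\leq C\rho N^{-2}\big(e^{-cN\theta^2}+N^{-1}\big).
\]

\emph{Step 4: integration.} Let $v\eqdef\V(S)$, which lies in $[cN,CN]$ by Lemma~\ref{lem:moments} and \eqref{eq:varbounds}. We have shown that the characteristic function $\tilde\chi$ of $S-\E S$ satisfies
\[
|\tilde\chi'(\theta)+v\theta\tilde\chi(\theta)|\leq C\rho N\theta^2\big(e^{-cN\theta^2}+N^{-1}\big),\qquad0\leq\theta\leq c/\rho .
\]
Multiply by $e^{v\theta^2/2}$ and integrate. Since $\int_0^\theta e^{-v(\theta^2-y^2)/2}y^2dy\leq\theta/v$, we get
\[
|\tilde\chi(\theta)-e^{-v\theta^2/2}|\leq C\rho\big(N\theta^3e^{-cN\theta^2}+\theta/N\big).
\]
Inequality \eqref{eq:smooth} with $\Theta=c/\rho$ bounds the Kolmogorov distance between $(S-\E S)/\sqrt v$ and $\mathcal N(0,1)$ by $C\rho/\sqrt N$. By Lemma~\ref{lem:moments}, changing the centering and the normalization costs $O(N^{-1/2})$.
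\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:end}

\paragraph{Linearization}

Keep the hypotheses of Proposition~\ref{pro:S}. In the Hilbert space $\R\oplus\R\oplus\ell^2((0,T])$, consider
\[
W=(W_1,W_2,W_3)\eqdef\sum_{i=1}^N\Big(\ph(X^i_T)-\bph,\ \int a\,dB_i-A_T,\ \big(B_i(\{t\})-\Lambda(\{t\})\big)_t\Big).
\]
Then $S=W_1-\bph W_2$. Apply Lemma~\ref{lem:moments} to $\ph-\bph$ for the first coordinate, and Lemma~\ref{lem:deg} with $r=2$ to the scalar products of the other two. We obtain $\E\|W\|^2\leq CN$.

Outside an event of probability $O(1/N)$, no exploration is interrupted and $\|W\|\leq cN$. Let $\Lambda^c_T$ be the mass of the atomless part of $\Lambda$. Since $p=e^{-\Lambda^c_T}\prod_t(1-\Lambda(\{t\}))$ and $1-\Lambda(\{t\})=1/a_t\geq p$, we then have
\[
\ln\frac{p^N_T}p=\Lambda^c_T+\sum_t\ln\Big(1-\frac{a_tW_3(t)}N\Big)=-\frac{W_2}N+O\Big(\frac{\|W\|^2}{N^2}\Big).
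\]
As $\gamma^N_T(\ph)=p^N_T(\bph+W_1/N)$, it follows that
\begin{equation}\label{eq:lin}
\Big|\frac Np\big(\gamma^N_T(\ph)-\gamma_T(\ph)\big)-S\Big|\leq C\|W\|^2/N .
\end{equation}

We claim that, uniformly in $x$,
\begin{equation}\label{eq:rem}
\P\big(|S-x|\leq C\|W\|^2/N\big)\leq C\rho/\sqrt N .
\end{equation}
Apply Lemma~\ref{lem:pairs} to the single configuration $\xi$, with $V=\emptyset$. Outside a $\calG$-measurable event of probability $O(N^{-5})$, we can select two disjoint groups of $\ell\geq cN$ free pairs. Let $W^*$ be the value of $W$ after the data of the first group have been resampled from $\nu$, with $W^*=W$ on the exceptional event. Then $W^*$ has the law of $W$, and
\[
\|W\|^2\leq4\max\big(\|W^*\|^2,\|W-W^*\|^2\big).
\]
The vector $W^*$ does not depend on the original data of the first group, and $W-W^*$ does not depend on the data of the second group. In each case, condition on everything except those data and apply \eqref{eq:anti}. The probability in \eqref{eq:rem} is thus at most $C(\E\|W\|^2/N+\rho)/\sqrt N$, which proves the claim.

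Proposition~\ref{pro:S}, \eqref{eq:lin} and \eqref{eq:rem} show that the supremum in Theorem~\ref{th:main} is at most $C\rho/\sqrt N$. If $\bph=0$, then $\eta^N_T(\ph)=S/N$ outside a negligible event, and Proposition~\ref{pro:S} gives the same bound for $p\,\eta^N_T(\ph)$.

\paragraph{Truncation}

Now let $\ph$ be arbitrary, normalized so that $\eta_T(\ph^2)=1$. We may assume that $\eps\eqdef\eps_N(\ph)$ is smaller than a suitable $c\leq1/4$. Put $\ph_N\eqdef\ph\un_{|\ph|\leq\sqrt N}$ and $\ph_>\eqdef\ph-\ph_N$. Each of
\[
\eta_T(|\ph_N|^3)/\sqrt N,\qquad\eta_T(\ph_>^2),\qquad\sqrt N\,\eta_T(|\ph_>|),\qquad N\eta_T(\ph_>\neq0)
\]
is at most $\eps$. So $\ph_N$ satisfies the hypotheses of Proposition~\ref{pro:S}, and $\rho/\sqrt N\leq C\eps$ by \eqref{eq:epslow}. We compare $\ph$ with $\ph_N$ in three steps.
\begin{itemize}
\item By Lemma~\ref{lem:coll}(iii) with $f=\un_{\ph_>\neq0}$ and a union bound, the estimators of $\ph$ and $\ph_N$ coincide except with probability $C(\eps+1/N)$.
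\item The centerings satisfy $\sqrt N|\gamma_T(\ph)-\gamma_T(\ph_N)|\leq\eps$.
\item We have $|(Q_{t,T}\ph)^2-(Q_{t,T}\ph_N)^2|\leq2\sqrt NQ_{t,T}|\ph_>|+Q_{t,T}(\ph_>^2)$. Hence \eqref{eq:var2} gives $|\sigma_T^2(\ph)-\sigma_T^2(\ph_N)|\leq C\eps$.
\end{itemize}
Since $\sigma_T^2(\ph)\geq c$ by \eqref{eq:varbounds}, the first assertion of Theorem~\ref{th:main} follows. For the second, use $\ph_N-\eta_T(\ph_N)$ in place of $\ph_N$. As $|\eta_T(\ph_N)|\leq\eps/\sqrt N$, this changes the normalized estimator and the variance by $O(\eps)$ only.\qed

\subsection{Proof of Theorem~\ref{th:sharp}}

(i) Apply Lemma~\ref{lem:pairs} with $V=\emptyset$. In addition to $\calG$, reveal which free pairs suffer a killing, together with the data of these pairs. Outside a negligible event, this determines $p^N_T$. With probability tending to one, at least $cN$ free pairs remain, and $p^N_T\geq p/2$ by Theorem~\ref{th:main}.

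The final states of the remaining pairs are conditionally i.i.d.\ with law $\eta_T$, and all the other final states are known. Let $Z_1,Z_2$ be independent with law $\eta_T$. By \eqref{eq:conc}, uniformly in $b$,
\[
\P\big(\sqrt N|\gamma^N_T(\ph)-b|\leq y\big)\leq o(1)+Cy\,\E\big[\min(|\ph(Z_1)-\ph(Z_2)|,2y\sqrt N/p)^2\big]^{-1/2}.
\]
The expectation tends to infinity because $\eta_T(\ph^2)=\infty$. The argument for $\eta^N_T(\ph)$ is the same.\medskip

(ii) Given the segments born before it, each segment has an atomless killing time. So there are almost surely no ties, and $p^N_T\in\{0\}\cup\{(1-1/N)^k:k\geq0\}$. Consider the two consecutive values of this set that enclose $p$. The open interval between them carries no mass for $p^N_T$, and its length is between $p/N$ and $1/N$. Its mass under $\mathcal N(p,\sigma_T^2(\un_F)/N)$ is therefore at least $c/\sqrt N$. The Kolmogorov distance is at least half of this mass.\qed

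\section{Technical results}\label{sec:tech}

\subsection{Proof of Lemma~\ref{lem:coll}}

(i) Before the draw number $l\leq m$, fewer than $l\leq N/2$ labels have been touched. Given the past, this draw is a collision with probability at most $l/N$. By Lemma~\ref{lem:stage}, it opens a successful stage with probability at least $p/2$.

If exactly $l$ further draws are made, fewer than $r$ of the first $l-1$ stages are successful. Summing over the positions of $j$ collisions, we get
\[
\P(n=n_0+l,\ w'\geq j\,|\,\mathrm{past})\leq l^j\Big(\frac{n_0+l}N\Big)^j\,\P\big(\mathrm{Bin}((l-1-j)_+,p/2)<r\big).
\]
Multiply by $(n_0+l)^k$ and sum over $l$. Likewise, a joint exploration of $r$ roots is interrupted with probability at most $\P(\mathrm{Bin}(m,p/2)<r)$. The argument is unchanged with several configurations.\medskip

(ii) By Lemma~\ref{lem:stage}, the event that the last draw is fresh contributes at most
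\begin{multline*}
\gamma_T(f)\sum_ll^k\,\P(\text{draw }l\text{ is made, after at least }j\text{ further collisions}\,|\,\mathrm{past})\\
\leq\gamma_T(f)\,\E[n^{k+1}\un_{w'\geq j}\,|\,\mathrm{past}],
\end{multline*}
where the sum is over $l>n_0$. If the last draw is a collision, then $w'\geq\max(j,1)$, and we bound $f$ by $\|f\|_\infty$. In both cases we conclude with (i).\medskip

(iii) The event $w\geq2$ contributes at most $CN^{-2}\|f\|_\infty$. In view of (ii), it only remains to bound by $C\gamma_T(f)/N$ the contribution of the event that the last draw is the only collision.

Suppose that this draw has number $l\geq2$. The law of the first $l-1$ stages, restricted to fresh draws, is dominated by $\P^\circ$. The draw $l$ is made at time $t=\zeta_{l-1}$. Since no other draw follows, it lands on a label that has an already generated segment $\omega$ alive at time $t$. The rest of the stage continues $\omega_t$ with unread seeds. Each label is drawn with probability $1/N$, so the contribution is at most
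\begin{equation}\label{eq:one}
\frac1N\sum_{l\geq2}l^k\,\E^\circ\Big[\un_{\zeta_1,\dots,\zeta_{l-1}\leq T}\sum_\omega Q_{t,T}f(\omega_t)\Big],
\end{equation}
where $\omega$ ranges over the segments that are generated in the first $l-1$ stages and are alive at $t$.

Each of these stages generates at most $l$ segments. Fix a stage $l'\leq l-1$ and the rank of $\omega$ within it. Let $\alpha$ follow the lineage of stage $l'$ up to the birth of $\omega$, and then $\omega$ itself. Given the earlier stages, the birth time is deterministic, so $\alpha$ is a copy of $X$.

If $l'<l-1$, the killing times of the later lineages, including $t$, are independent of the stages up to $l'$. We may fix them by Fubini's theorem and use $\E[Q_{t,T}f(\alpha_t)]=\gamma_T(f)$.

If $l'=l-1$, then $\omega$ outlives the lineage. So the lineage left $\omega$ at a gluing time $s<t$, which is known before the stage, and it went on with other seeds. Given $\alpha_s$, the time $t$ is thus independent of the future of $\omega$. The Markov property at time $s$ gives the bound $\E[Q_{s,T}f(\alpha_s)]=\gamma_T(f)$.

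In both cases, the other $l-2$ lineages must be killed, which gives a factor $(1-p)^{l-2}$. So \eqref{eq:one} is at most $N^{-1}\gamma_T(f)\sum_ll^{k+2}(1-p)^{l-2}\leq C\gamma_T(f)/N$.\qed

\subsection{Proof of Lemma~\ref{lem:deg}}

Let $e_j(L)$ be the $j$-th elementary symmetric function of $0,1,\dots,L-1$. It is a polynomial in $L$ of degree $2j$. For $L\leq N$ and $q\geq1$, the Bonferroni inequalities give
\[
\Big|\lambda_N(L)-\sum_{j<q}(-1/N)^je_j(L)\Big|\leq L^{2q}N^{-q}.
\]
By \eqref{eq:shape}, Lemma~\ref{lem:coll}(i) and the moment bounds on $\mu_w$,
\[
\E\Psi=\sum_{w+j<q}(-1)^jN^{-w-j}\mu_w\big(\Psi\,e_j(L)\big)+O(N^{-q}).
\]
The choice $q=1$ proves the first assertion. For the second, take $q=r/2$. We show that every term of the sum vanishes.

Write $L=L_1+\dots+L_r$, where $L_s$ counts the labels first touched while the $s$-th root is explored. Say that a collision \emph{involves} the root being explored, and the root during whose exploration the label hit was first touched. At most $2w$ roots are involved in some collision.

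The exploration of an uninvolved root shares no label with the others. Deleting it changes neither the other explorations nor the weight of any draw. Hence, on the shapes with a given set of involved roots, $\mu_w$ is a product measure in which each uninvolved root contributes a factor $\P^\circ$.

Each monomial of $e_j(L_1+\dots+L_r)$ contains at most $2j$ of the variables $L_s$. Since $2w+2j<r$, some root is uninvolved and absent from the monomial. Integrating first over this root gives zero.\qed

\subsection{Proof of Lemma~\ref{lem:pairs}}

Only the first $m$ pointers of a label can be read by an exploration. Let $V'$ consist of $V$ and of the values, in both configurations, of the first $m$ pointers of the labels in $V$. Then $|V'|\leq5m+10m^2\leq N/32$. Fix a set $\mathcal I$ of $\lfloor N/32\rfloor$ labels outside $V'$. We reveal the random inputs in three steps.\medskip

\emph{Step 1.} Reveal in turn the first pointers of the labels in $\mathcal I$. Call such a pointer faulty if it lands in $V'\cup\mathcal I$ or on the value of an earlier one. This has conditional probability at most $1/8$. By the Azuma-Hoeffding inequality, at most $|\mathcal I|/4$ pointers are faulty, except with probability $Ce^{-cN}$.

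The other pointers define disjoint pairs. Discard every pair on which a faulty pointer lands. At least $|\mathcal I|/2$ pairs remain. None of them is hit by a pointer revealed so far, except its own, or by a readable pointer of $V$.\medskip

\emph{Step 2.} Reveal which of these pairs are closed. These events are independent and have probability at least $p^2$. So there are at least $cN$ closed pairs, except with probability $Ce^{-cN}$.\medskip

\emph{Step 3.} In both configurations, run the explorations of all the labels outside the closed pairs. Declare a closed pair free if none of these explorations touches it, and reveal the data of the other closed pairs. Let $\calG$ be generated by everything that has been revealed.

Changing the data of the free pairs, while keeping them closed, changes nothing that has been revealed. This proves (i), and (ii) holds by construction.

For (iii), list the pointers first revealed in Step 3, in the order in which they are read. They are the initial terms of an i.i.d.\ uniform sequence, independent of Steps 1 and 2. If neither configuration is bad, there are at most $\ell\eqdef\lfloor2(A_T+1)N\rfloor$ of them. In that case, every closed pair avoided by the first $\ell$ terms of the sequence is free.

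A given pair is avoided with probability $(1-2/N)^\ell\geq e^{-8(A_T+1)}\geq c$. Changing one term changes the number of avoided pairs by at most one. By the bounded differences inequality, this number falls below its mean by $y$ with probability at most $e^{-2y^2/\ell}$. It is therefore at least $cN$, except with probability $e^{-cN}$.\qed

\begin{thebibliography}{99}

\bibitem{bbp} M.~Bieniek, K.~Burdzy and S.~Pal. Extinction of Fleming-Viot-type particle systems with strong drift. \emph{Electron. J. Probab.} 17, 2012.

\bibitem{bgglr} C.-E.~Br\'ehier, M.~Gazeau, L.~Gouden\`ege, T.~Leli\`evre and M.~Rousset. Unbiasedness of some generalized adaptive multilevel splitting algorithms. \emph{Ann. Appl. Probab.} 26, 2016.

\bibitem{bhim} K.~Burdzy, R.~Ho{\l}yst, D.~Ingerman and P.~March. Configurational transition in a Fleming-Viot-type model and probabilistic interpretation of Laplacian eigenfunctions. \emph{J. Phys. A} 29, 1996.

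\bibitem{ccjs} P.~Cardaliaguet, M.~Cirant, J.~Jackson and P.~E.~Souganidis. Uniform in time weak convergence for a Fleming-Viot particle system with hard killing. arXiv:2609.22561, 2026.

\bibitem{soft} F.~C\'erou, B.~Delyon, A.~Guyader and M.~Rousset. A central limit theorem for Fleming-Viot particle systems with soft killing. arXiv:1611.00515, 2016.

\bibitem{hard} F.~C\'erou, B.~Delyon, A.~Guyader and M.~Rousset. A central limit theorem for Fleming-Viot particle systems. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56, 2020. arXiv:1709.06771.

\bibitem{sync} F.~C\'erou, A.~Guyader and M.~Rousset. On synchronized Fleming-Viot particle systems. arXiv:1911.05366, 2019.

\bibitem{cha} S.~Chatterjee. A new method of normal approximation. \emph{Ann. Probab.} 36, 2008.

\bibitem{cr} L.~H.~Y.~Chen and A.~R\"ollin. Stein couplings for normal approximation. arXiv:1003.6039, 2010.

\bibitem{dmt} P.~Del Moral and S.~Tindel. A Berry-Esseen theorem for Feynman-Kac and interacting particle models. \emph{Ann. Appl. Probab.} 15, 2005.

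\bibitem{ess} C.-G.~Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9, 1968.

\bibitem{fm} P.~A.~Ferrari and N.~Mari\'c. Quasi stationary distributions and Fleming-Viot processes in countable spaces. \emph{Electron. J. Probab.} 12, 2007.

\bibitem{gm} C.~Graham and S.~M\'el\'eard. Stochastic particle approximations for generalized Boltzmann models and convergence estimates. \emph{Ann. Probab.} 25, 1997.

\bibitem{jr} L.~Journel and M.~Rousset. The particle approximation of quasi-stationary distributions: concentration bounds in the uniform case. arXiv:2412.15820, 2024.

\bibitem{lpr} T.~Leli\`evre, L.~Pillaud-Vivien and J.~Reygner. Central limit theorem for stationary Fleming-Viot particle systems in finite spaces. arXiv:1806.04490, 2018.

\bibitem{ll} Y.~Lin and T.~Lu. Branching explosion of Brownian Fleming-Viot systems. arXiv:2610.18802, 2026.

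\bibitem{pet} V.~V.~Petrov. \emph{Limit Theorems of Probability Theory}. Oxford University Press, 1995.

\bibitem{tik} A.~N.~Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25, 1980.

\bibitem{v14} D.~Villemonais. General approximation method for the distribution of Markov processes conditioned not to be killed. \emph{ESAIM Probab. Stat.} 18, 2014.

\end{thebibliography}

\end{document}
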